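\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{X^{s,\log,p}(\R^N)}
\newcommand{\Lsp}{\mathcal L_{s,p}}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\esssupp}{\operatorname{ess\,supp}}
\newcommand{\Rmon}{R_{\mathrm{mon}}}
\numberwithin{equation}{section}
\title{A short proof of the P\'olya--Szeg\H{o} thresholds for the fractional logarithmic $p$-Laplacian}
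\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hajaiej's sharp support-diameter bounds for the signed energy of the fractional logarithmic $p$-Laplacian, including all equality cases. Let $N\ge1$, $1<p<\infty$, $0<s<1$, and let $\Rmon$ be the radius at which the kernel attains its minimum.

\emph{First, up to diameter $\Rmon$, polarization, Steiner symmetrization and Schwarz rearrangement do not increase the energy.} One identity treats the three operations together.

\emph{Second, the Schwarz comparison extends to diameter $2\Rmon$ on the line, and for ball superlevel sets in every dimension.} The inequality $\log t\le t-1$ reduces both statements to a Newtonian kernel with a quadratic correction. For that kernel the claim follows from the Laplacian of the potential of a ball and, on the line, from concavity of a parabola. Rigidity at the critical diameter comes from the same estimate.

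\emph{Third, the counterexamples above these bounds require no energy computation.} In each of them, the rearrangement leaves the interactions at distances up to $\Rmon$ unchanged.

The only rearrangement theorem quoted is the non-strict Riesz inequality for sets, and on the line even this can be dispensed with.
\end{abstract}

\section{Introduction}
By the P\'olya--Szeg\H{o} inequality, passing from a nonnegative function $u$ to its Schwarz rearrangement $u^*$ cannot increase $\int|\nabla u|^p$. The same is true of the fractional seminorms \cite{AL,FS}, because their kernels decrease with distance. The fractional logarithmic $p$-Laplacian of \cite{BGHO}, which is the derivative of the fractional $p$-Laplacian in its order, has a kernel without this property.

Fix $N\ge1$, $1<p<\infty$, $0<s<1$, and put $q=N+sp$. The energy of this operator is
\begin{equation}\label{eq:energy}
 \Lsp(u)=\frac{C_s}{2p}\iint_{\R^{2N}}|u(x)-u(y)|^p\,k_s(|x-y|)\,dx\,dy,
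 \qquad k_s(r)=\frac{b_s-p\log r}{r^{q}}.
\end{equation}
Here $C_s$ is the normalizing constant and $b_s=C_s'/C_s$; we use only that $C_s>0$ and $b_s\in\R$. The kernel decreases until
\[
 R:=\Rmon=e^{b_s/p+1/q}
\]
and increases afterwards. Hajaiej \cite{H} discovered that the validity of the rearrangement inequalities is governed by the diameter of the support. His bounds, and the places where we prove them, are as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
Operation & Setting & Bound & Comparison & Sharpness\\
\midrule
Polarization & $N\ge1$ & $R$ & Theorem~\ref{thm:single} & Proposition~\ref{prop:bumps}\\
Steiner & $N\ge2$ & $R$ & Theorem~\ref{thm:single} & Proposition~\ref{prop:bumps}\\
Schwarz, Steiner & $N=1$ & $2R$ & Theorem~\ref{thm:double} & Proposition~\ref{prop:core}\\
Schwarz & ball superlevel sets & $2R$ & Theorem~\ref{thm:double} & Proposition~\ref{prop:core}\\
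Schwarz & $N\ge2$ & $R$ & Theorem~\ref{thm:single} & open (at most $2R$)\\
\bottomrule
\end{tabular}
\end{center}
We obtain these statements in the full energy space, with the equality cases of \cite[Theorems~4.1, 5.1, 6.1, 6.3, 6.4]{H}. No result of \cite{H} is assumed.

The argument can be summarized in a few lines. For each rearrangement $T$, the energy gap is a positive multiple of
\[
 \int_0^\infty M(r)\,r^{-q-1}\log\frac Rr\,dr,
\]
where $M\ge0$ vanishes beyond the diameter of the support. This gives the bound $R$. For the bound $2R$ on the line, we replace the weight by its tangent at $r=R$, which lies below it. What remains is the inequality $\int(R-r)M(r)\,dr\ge0$, a statement about the parabola $r(2R-r)$. We prove it by cutting a superlevel set at a gap, closing all the gaps, and averaging over the position of the cut.

In \cite{H}, the bound $R$ is reached through successive polarizations, lower semicontinuity and compactness. The bound $2R$ on the line uses the Riesz inequality on the circle, a singular correction kernel and two truncations, and its equality case needs a further argument in which the order $s$ varies. Ball superlevel sets are handled by a power series for an exterior potential, and sharpness at $2R$ by Hessian estimates. None of these steps appears below.

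Several ingredients are borrowed. The cumulative deficit $M$ and the formula for the gap are due, in the Schwarz case, to Hajaiej \cite[Theorem~A.2]{H}, who derives them after the comparison theorems; we take them as the starting point. The test functions of Section~\ref{sec:optimality} are also his, and a tangent-line bound for the logarithm is used for another purpose in \cite[Lemma~A.10]{H}. The decomposition into pairs of levels is standard \cite{AL,FS}, as is the two-point computation for polarization \cite{BT,BS}. Our auxiliary kernel is the Newtonian--quadratic interaction studied in \cite{BCT}. On the line, Lemma~\ref{lem:moment} is a special case of the circle inequality of \cite{BT,FL}, and Lemma~\ref{lem:deficit}(iii) is a form of the strict rearrangement theorems of \cite{Lieb,BH}; we prove both directly. The new points are the reduction to the auxiliary kernel and the averaging argument that treats it. For related results, see \cite{CCH} on the Faber--Krahn inequality when $p=2$, and \cite{HLZ} on the operator of order zero.

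Section~\ref{sec:definitions} fixes notation and Section~\ref{sec:lemmas} proves three lemmas. The comparison theorems follow in Sections~\ref{sec:single} and~\ref{sec:double}, and the counterexamples in Section~\ref{sec:optimality}.

\section{Definitions and preliminary results}\label{sec:definitions}
\subsection{Energy space and rearrangements}
The space $\X$ consists of the functions $u\in L^p(\R^N)$ for which
\[
 [u]^p:=\iint_{|x-y|<1}\frac{|u(x)-u(y)|^p}{|x-y|^q}\log\frac1{|x-y|}\,dx\,dy<\infty.
\]
We write $d(u)=\diam(\esssupp u)$ and take $u=0$ off its essential support. The ball $B_r$ is centered at the origin, and $\omega_N=|B_1|$. Identities between sets or functions hold up to null sets.

The letter $T$ denotes one of three operations on bounded measurable sets $A$.
\begin{itemize}[leftmargin=*]
\item The Schwarz rearrangement $A^*$ is the centered ball of measure $|A|$.
\item The Steiner symmetrization $A^{\star_e}$, for a unit vector $e$, replaces each slice $A_z=\{t:z+te\in A\}$, $z\in e^\perp$, by $(A_z)^*$. For $N=1$ it equals $A^*$.
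\item The polarization $A^H$, for an open half-space $H$ with reflection $\sigma$, equals $A\cup\sigma A$ in $H$ and $A\cap\sigma A$ outside $H$.
\end{itemize}
Each preserves measure. For $u\ge0$ with bounded support, put $E_\alpha=\{u>\alpha\}$. The function $Tu$ is defined by $\{Tu>\alpha\}=TE_\alpha$ for $\alpha>0$, so $\|Tu\|_p=\|u\|_p$.

\begin{definition}\label{def:equality}
We call $u$ an \emph{equality configuration} for $T$ if, in the respective cases,
\[
 u=u^*(\cdot-a),\ a\in\R^N;\qquad
 u=u^{\star_e}(\cdot-ae),\ a\in\R;\qquad
 u^H=u\ \text{ or }\ u^H=u\circ\sigma.
\]
\end{definition}

\subsection{Classical inputs}
For measurable sets $A,E\subset\R^N$ and $r>0$, let
\[
 I_r(A,E)=\bigl|\{(x,y)\in A\times E:|x-y|\le r\}\bigr|.
\]
The Riesz inequality \cite[Theorem~3.7]{LL}, applied to $\one_A$, $\one_E$ and $\one_{B_r}$, says that for sets of finite measure
\begin{equation}\label{eq:riesz}
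 I_r(A,E)\le I_r(A^*,E^*).
\end{equation}

We also use the bathtub principle. Let $A\subset\R^N$ be bounded and measurable, and let $\phi:A\to\R^N$ be a bounded measurable map with $|\phi^{-1}(S)|\le|S|$ for all Borel sets $S$. For continuous nondecreasing $f:[0,\infty)\to\R$,
\begin{equation}\label{eq:bathtub}
 \int_Af(|\phi(x)|)\,dx\ge\int_{A^*}f(|x|)\,dx.
\end{equation}
To see this, integrate the inequality
\[
 |\{x\in A:|\phi(x)|>t\}|\ge(|A|-\omega_Nt^N)_+=|A^*\setminus B_t|
\]
against $df(t)$. If $\phi$ is the identity and $f(t)=t^2$, equality in \eqref{eq:bathtub} forces $|A\setminus B_t|=|A^*\setminus B_t|$ for all $t$, and hence $A=A^*$.

\section{Analytic and geometric lemmas}\label{sec:lemmas}
For $u\in L^p(\R^N)$ and $r>0$, define
\[
 w(r)=r^{-q-1}\log\frac Rr,\qquad
 D_u(r)=\iint_{|x-y|\le r}|u(x)-u(y)|^p\,dx\,dy\le2^p\omega_Nr^N\|u\|_p^p.
\]

\begin{lemma}[Decomposition by distance]\label{lem:distance}
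For $u\in\X$,
\[
 \Lsp(u)=\frac{C_sq}2\int_0^\infty D_u(r)w(r)\,dr,
\]
and both this integral and \eqref{eq:energy} converge absolutely. If also $v\in L^p(\R^N)$ and $D_v\le D_u$, then $v\in\X$.
\end{lemma}
\begin{proof}
Differentiating in $t$ verifies that
\[
 t^{-q}\log\frac1t=\int_t^1\Bigl(1+q\log\frac1r\Bigr)r^{-q-1}\,dr,
 \qquad k_s(t)=pq\int_t^\infty w(r)\,dr.
\]
The first identity gives $[u]^p=\int_0^1D_u(r)(1+q\log\frac1r)r^{-q-1}\,dr$. This proves the assertion about $v$ and shows that $D_uw$ is integrable on $(0,1)$. It is integrable on $(1,\infty)$ since $D_u(r)=O(r^N)$ and $q>N$. Now insert the second identity in \eqref{eq:energy} and use Fubini's theorem.
\end{proof}

\begin{lemma}[The cumulative deficit]\label{lem:deficit}
Let $0\le u\in\X$ with $0<d(u)<\infty$, and put $M=D_u-D_{Tu}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $M\ge0$, and $M(r)=0$ for $r\ge d(u)$.
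\item $Tu\in\X$, and
\begin{equation}\label{eq:gap}
 \Lsp(u)-\Lsp(Tu)=\frac{C_sq}2\int_0^{\infty}M(r)w(r)\,dr.
\end{equation}
\item $M=0$ almost everywhere if and only if $u$ is an equality configuration for $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: pairs of levels.}
Let $d\mu=2p(p-1)(\beta-\alpha)^{p-2}\,d\alpha\,d\beta$ on $\{0<\alpha<\beta\}$. For $a>b\ge0$, the triangle $\{b\le\alpha<\beta<a\}$ has $\mu$-measure $2(a-b)^p$. By symmetry in $x,y$ and Tonelli's theorem,
\[
 D_u(r)=\int I_r(E_\beta,\R^N\setminus E_\alpha)\,d\mu
 =\int\bigl[\omega_Nr^N|E_\beta|-I_r(E_\beta,E_\alpha)\bigr]\,d\mu.
\]
The same formula holds for $Tu$, and both quantities are finite. Subtraction gives
\begin{equation}\label{eq:levels}
 M(r)=\int m_{E_\beta,E_\alpha}(r)\,d\mu,\qquad
 m_{A,E}(r):=I_r(TA,TE)-I_r(A,E).
\end{equation}

\emph{Step 2: sign and support.}
We claim that $m_{A,E}\ge0$. For Schwarz rearrangement this is \eqref{eq:riesz}. For Steiner symmetrization, apply \eqref{eq:riesz} on the line to each pair of slices $A_z,E_{z'}$ with $|z-z'|<r$, using the radius $(r^2-|z-z'|^2)^{1/2}$.

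For polarization, let $x,y\in H$ and set
\[
 S_A=\one_A+\one_A\circ\sigma,\qquad
 \delta_A=\one_A-\one_A\circ\sigma,\qquad
 K_r^\pm(x,y)=\one_{\{|x-y|\le r\}}\pm\one_{\{|x-\sigma y|\le r\}}.
\]
Grouping each point with its reflection gives
\[
 I_r(A,E)=\frac12\iint_{H\times H}
 \bigl[K_r^+S_A(x)S_E(y)+K_r^-\delta_A(x)\delta_E(y)\bigr]\,dx\,dy.
\]
On $H$, polarization preserves $S_A$ and turns $\delta_A$ into $|\delta_A|$. Therefore
\begin{equation}\label{eq:twopoint}
 m_{A,E}(r)=\frac12\iint_{H\times H}K_r^-
 \bigl[|\delta_A(x)\delta_E(y)|-\delta_A(x)\delta_E(y)\bigr]\,dx\,dy.
\end{equation}
This is nonnegative because $|x-y|<|x-\sigma y|$. The claim follows, and so $M\ge0$.

If $r\ge d(u)$, then $I_r(E_\beta,E_\alpha)=|E_\beta||E_\alpha|$, which is the largest value possible for sets of these measures. Hence $m_{E_\beta,E_\alpha}(r)\le0$, and $M(r)=0$. This proves (i), and Lemma~\ref{lem:distance} gives (ii).

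\emph{Step 3: equality.}
In an equality configuration, $Tu$ is $u$ composed with an isometry, so $M=0$. Conversely, suppose that $M=0$ almost everywhere. By \eqref{eq:levels}, for almost every pair $\alpha<\beta$ the sets $A=E_\beta$ and $E=E_\alpha$ satisfy $m_{A,E}(r)=0$ for almost every $r$.

For polarization, integrate \eqref{eq:twopoint} in $r$. Since $\int_0^\infty K_r^-\,dr=|x-\sigma y|-|x-y|>0$, we obtain $\delta_{E_\beta}(x)\delta_{E_\alpha}(y)\ge0$ for almost all $x,y\in H$ and $\alpha<\beta$. By symmetry the same holds for $\alpha>\beta$. Integration over both levels gives
\[
 (u(x)-u(\sigma x))(u(y)-u(\sigma y))\ge0.
\]
Thus $u-u\circ\sigma$ has one sign on $H$, which means that $u^H=u$ or $u^H=u\circ\sigma$.

In the other cases, let $P$ be the identity (Schwarz) or the orthogonal projection onto $\R e$ (Steiner). Take $0<\alpha<\beta<\|u\|_\infty\le\infty$, so that $A$ and $E$ are not null. Since $m_{A,E}=0$ almost everywhere, $T$ preserves
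\[
 \int_A\int_E|x-y|^2\,dy\,dx=\int_0^\infty2r\bigl[|A||E|-I_r(A,E)\bigr]\,dr.
\]
In the Steiner case the part of $|x-y|^2$ orthogonal to $e$ contributes an amount depending only on the lengths of the slices. So in both cases $T$ preserves
\[
 \int_A\int_E|Px-Py|^2\,dy\,dx
 =|E|\int_A|Px-c_A|^2\,dx+|A|\int_E|Py-c_E|^2\,dy+|A||E||c_A-c_E|^2,
\]
where $c_A$ is the mean of $Px$ over $A$. Now $c_{TA}=c_{TE}=0$. By \eqref{eq:bathtub}, applied on each slice in the Steiner case, $T$ does not increase any of the three terms on the right. It therefore preserves each of them, and
\[
 A=TA+c_A,\qquad E=TE+c_E,\qquad c_A=c_E.
\]
By Fubini's theorem, $c_{E_\alpha}$ equals a single vector $c$ in the range of $P$ for almost every $\alpha<\|u\|_\infty$. Hence $u=(Tu)(\cdot-c)$.
\end{proof}

The next lemma is the source of the factor two. Let $g$ be a primitive on $(0,\infty)$ of
\begin{equation}\label{eq:g}
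 g'(r)=R^Nr^{1-N}-r.
\end{equation}
For $N=1$ we choose $g(r)=\frac12r(2R-r)$.

\begin{lemma}[A moment inequality for nested sets]\label{lem:moment}
Let $T$ be Schwarz rearrangement, and let $A\subset E$ be measurable with $|E|>0$. Assume that $E$ is a ball of radius at most $R$, or that $N=1$ and $E$ lies in an interval $J$ of length $2R$. Then
\[
 \int_0^{2R}g'(r)\,m_{A,E}(r)\,dr\ge0.
\]
\end{lemma}
\begin{proof}
All distances within $E$ and within $E^*$ are at most $2R$. Writing $g(t)=g(2R)-\int_t^{2R}g'$ and using Fubini's theorem, we see that the assertion is equivalent to
\begin{equation}\label{eq:goal}
 \int_A\int_Eg(|x-y|)\,dy\,dx\ge\int_{A^*}\int_{E^*}g(|x-y|)\,dy\,dx.
\end{equation}
Put $c=\omega_NR^N-|E|\ge0$.

\emph{Step 1: the potential of a ball.}
Let $V(\xi)=\int_{E^*}g(|\xi-\eta|)\,d\eta$. The gradient of $g(|x|)$ is $R^Nx|x|^{-N}-x$, whose distributional divergence is $N\omega_NR^N\delta_0-N$, with $\delta_0$ the Dirac mass. Hence $\Delta V=Nc$ in $E^*$. A radial harmonic function on a ball is constant, so
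\[
 V(\xi)=V(0)+\tfrac c2|\xi|^2\qquad(\xi\in E^*).
\]
For every measure-preserving map $\phi:E\to E^*$, \eqref{eq:bathtub} now gives
\begin{equation}\label{eq:transport}
 \int_A\int_Eg(|\phi(x)-\phi(y)|)\,dy\,dx=\int_AV(\phi(x))\,dx\ge\int_{A^*}V(\xi)\,d\xi.
\end{equation}
The last integral is the right side of \eqref{eq:goal}. If $E$ is a ball, we finish by taking $\phi$ to be a translation.

\emph{Step 2: closing the gaps on the line.}
Let $N=1$ and $G=J\setminus E$, so that $|G|=c$. If $c=0$, then $E$ is an interval and Step~1 applies. Assume $c>0$. For $z\notin E$ and $x\in E$, define
\[
 \phi_z(x)=\begin{cases}
 -\frac12|E|+|E\cap(z,x)|,&x>z,\\[2pt]
 \phantom{-}\frac12|E|-|E\cap(x,z)|,&x<z.
 \end{cases}
\]
This map cuts $E$ at $z$, exchanges the two pieces, and closes the gaps. It carries Lebesgue measure on the two pieces to Lebesgue measure on two adjacent intervals filling $E^*$. Thus \eqref{eq:transport} applies to it.

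Fix $x<y$ in $E$, and put $\lambda=|E\cap(x,y)|$ and $\gamma=|G\cap(x,y)|$. Then $y-x=\lambda+\gamma$, while
\[
 |\phi_z(x)-\phi_z(y)|=\begin{cases}\lambda,&z\notin(x,y),\\ |E|-\lambda,&z\in(x,y).\end{cases}
\]
The parabola $g$ is symmetric about $R$, so $g(|E|-\lambda)=g(\lambda+c)$. It is also concave, and $0\le\gamma\le c$. Consequently
\[
 g(y-x)\ge\Bigl(1-\frac\gamma c\Bigr)g(\lambda)+\frac\gamma c\,g(\lambda+c)
 =\frac1c\int_Gg(|\phi_z(x)-\phi_z(y)|)\,dz.
\]
By symmetry, this lower bound for $g(|x-y|)$ holds for all distinct $x,y\in E$. Integrating it over $A\times E$ and using \eqref{eq:transport} for each $z$ proves \eqref{eq:goal}.
\end{proof}

\begin{remark}[The line needs no rearrangement theorem]\label{rem:line}
For $N=1$ we use \eqref{eq:riesz} only for bounded nested sets $A\subset E$, and this case follows from the same construction. If $z$ lies to the left of $E$, then $\phi_z$ does not increase distances. Hence, for $x\in A$,
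\[
 |E\cap[x-r,x+r]|\le|E^*\cap[\phi_z(x)-r,\phi_z(x)+r]|.
\]
The right side is a continuous nonincreasing function of $|\phi_z(x)|$. Integrating over $A$ and applying \eqref{eq:bathtub} gives \eqref{eq:riesz}.
\end{remark}

\section{Comparison and equality cases up to the monotonicity radius}\label{sec:single}
\begin{theorem}[Polarization, Steiner and Schwarz comparison]\label{thm:single}
Let $N\ge1$, and let $T$ be any polarization, any Steiner symmetrization, or Schwarz rearrangement. If $u\in\X$ is nonnegative and nonzero, and $d(u)\le\Rmon$, then $Tu\in\X$ and
\[
 \Lsp(Tu)\le\Lsp(u).
\]
Equality holds exactly for the configurations of Definition~\ref{def:equality}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:deficit}, $Tu\in\X$, $M\ge0$, and $M$ vanishes on $[R,\infty)$. Since $w>0$ on $(0,R)$, the gap \eqref{eq:gap} is nonnegative, and it is zero exactly when $M=0$ almost everywhere. Apply part (iii) of the lemma.
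\end{proof}

\section{P\'olya--Szeg\H{o} inequality at the doubled diameter}\label{sec:double}
\begin{theorem}[Schwarz comparison and rigidity up to $2\Rmon$]\label{thm:double}
Let $u\in\X$ be nonnegative and nonzero, with $d(u)\le2\Rmon$. Assume either that $N=1$, or that $\{u>\alpha\}$ is null or a ball, with arbitrary center, for almost every $\alpha>0$. Then $u^*\in\X$ and
\[
 \Lsp(u^*)\le\Lsp(u).
\]
Equality holds if and only if $u$ is a translate of $u^*$. This includes the case $d(u)=2\Rmon$.
\end{theorem}
\begin{proof}
For $t>0$ with $t\ne1$,
\[
 t^{-q-1}\log\frac1t>t^{1-N}\log\frac1t>t^{1-N}\,\frac{1-t^N}N.
\]
The first inequality holds because $t^{-q-1}-t^{1-N}$ has the sign of $\log(1/t)$, and the second is $\log t^N<t^N-1$. Taking $t=r/R$ gives
\begin{equation}\label{eq:tangent}
 w(r)>\kappa g'(r)\quad(r\ne R),\qquad\kappa=\frac1{NR^{q+2}}.
\end{equation}
Lemma~\ref{lem:moment} applies to almost every nonnull pair $E_\beta\subset E_\alpha$. Integrating it against $\mu$ and using \eqref{eq:levels}, we get
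\[
 \int_0^{2R}M(r)g'(r)\,dr\ge0.
\]
Fubini's theorem is justified here by $m_{E_\beta,E_\alpha}\ge0$ and $M(r)=O(r^N)$. By Lemma~\ref{lem:deficit}, $u^*\in\X$ and $M=0$ on $[2R,\infty)$. Therefore
\[
 \Lsp(u)-\Lsp(u^*)\ge\frac{C_sq}2\int_0^{2R}M(r)\bigl[w(r)-\kappa g'(r)\bigr]\,dr\ge0.
\]
Because \eqref{eq:tangent} is strict, equality of the energies forces $M=0$ almost everywhere. By Lemma~\ref{lem:deficit}(iii), $u$ is then a translate of $u^*$. Translates have equal energy, which gives the converse.
\end{proof}

\section{Optimality of the diameter bounds}\label{sec:optimality}
Since $w<0$ on $(R,\infty)$, Lemma~\ref{lem:deficit} gives a criterion for failure:
\begin{equation}\label{eq:failure}
 \left.\begin{array}{l}M=0\text{ on }(0,R],\\ u\text{ is not an equality configuration}\end{array}\right\}
 \quad\Longrightarrow\quad\Lsp(Tu)>\Lsp(u).
\end{equation}
Below, $\varphi\in C_c^\infty(\R^N)$ is nonnegative, radial, nonincreasing, and positive exactly on $B_\varepsilon$. Smooth compactly supported functions belong to $\X$ because $s<1$.

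\subsection{Two bumps: polarization and Steiner symmetrization}
\begin{proposition}[Failure above $\Rmon$]\label{prop:bumps}
Let $\ell>\Rmon$. For every $N\ge1$ there are $0\le u\in C_c^\infty(\R^N)$ and a half-space $H$ such that
\[
 \Rmon<d(u)<\ell,\qquad\Lsp(u^H)>\Lsp(u).
\]
For $N\ge2$ and every unit vector $e$, the same holds with $u^{\star_e}$ in place of $u^H$.
\end{proposition}
\begin{proof}
Choose $R<\rho_1<\rho_2<\ell$ and $0<2\varepsilon<\min\{\rho_1-R,\rho_2-\rho_1,\ell-\rho_2\}$. Write $u_{a,b}=\varphi(\cdot-a)+\varphi(\cdot-b)$. For polarization, take
\[
 H=\{x_1>0\},\qquad a=\tfrac12(\rho_2+\rho_1)e_1,\qquad b'=\tfrac12(\rho_2-\rho_1)e_1,\qquad b=-b'.
\]
For Steiner symmetrization, take a unit vector $e'\perp e$ and
\[
 a=0,\qquad b'=\rho_1e',\qquad b=b'+(\rho_2^2-\rho_1^2)^{1/2}e.
\]
Let $u=u_{a,b}$. No reflection pair in the first case, and no line parallel to $e$ in the second, meets both bumps. Hence $Tu=u_{a,b'}$.

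In both cases $|a-b|=\rho_2$ and $|a-b'|=\rho_1$. The supports of the bumps are thus more than $R$ apart before and after rearrangement, so $D_u(r)=2D_\varphi(r)=D_{Tu}(r)$ for $r\le R$. Moreover,
\[
 R<d(Tu)=\rho_1+2\varepsilon<d(u)=\rho_2+2\varepsilon<\ell,
\]
so $u$ is not an equality configuration. Apply \eqref{eq:failure}.
\end{proof}

\begin{corollary}[Opposite effects of polarization and Schwarz rearrangement]
Let $N=1$ and $\Rmon<\ell\le2\Rmon$. There are $0\le u\in C_c^\infty(\R)$ and a half-line $H$ with $\Rmon<d(u)<\ell$ and
\[
 \Lsp(u^*)<\Lsp(u)<\Lsp(u^H).
\]
\end{corollary}
\begin{proof}
The function in Proposition~\ref{prop:bumps} has disconnected support, so it is not a translate of $u^*$. Theorem~\ref{thm:double} gives the first inequality.
\end{proof}

\subsection{A displaced core: Schwarz rearrangement}
\begin{proposition}[Failure above $2\Rmon$]\label{prop:core}
For every $N\ge1$ and $\ell>2\Rmon$, there is $0\le v\in C_c^\infty(\R^N)$, with ball superlevel sets and with $v^*\in C_c^\infty(\R^N)$, such that
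\[
 2\Rmon<d(v)<\ell,\qquad\Lsp(v^*)>\Lsp(v).
\]
\end{proposition}
\begin{proof}
Choose $\varepsilon>0$ with $2R+6\varepsilon<\ell$. Let $v_0$ be smooth, radial and nonincreasing, equal to $1$ on $B_{R+2\varepsilon}$ and to $0$ outside $B_{R+3\varepsilon}$. Put $v=v_0+\varphi(\cdot-\varepsilon e_1)$, so that $2R<d(v)<\ell$.

The superlevel sets $E_\alpha$ of $v$ with $\alpha<1$ are centered balls containing $B_{R+2\varepsilon}$. The nonempty ones with $\alpha\ge1$ are balls centered at $\varepsilon e_1$ and contained in $B_{2\varepsilon}$. Hence $v^*=v_0+\varphi$, and $v$ is not a translate of $v^*$.

If $\alpha$ and $\beta$ lie on the same side of $1$, the two balls are concentric and $m_{E_\beta,E_\alpha}=0$. If $\alpha<1<\beta$ and $r\le R$, then $E_\alpha=E_\alpha^*$ contains the $r$-neighborhoods of both $E_\beta$ and $E_\beta^*$. In that case
\[
 I_r(E_\beta,E_\alpha)=\omega_Nr^N|E_\beta|=I_r(E_\beta^*,E_\alpha^*).
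\]
By \eqref{eq:levels}, $M=0$ on $(0,R]$, and \eqref{eq:failure} applies.
\end{proof}

\section{Concluding discussion}
The logarithmic form of the kernel matters little for the doubled bound. Apart from convergence of the integrals, the proof of Theorem~\ref{thm:double} uses only that $-k_s'$ lies above a positive multiple of $g'$ on $(0,2R)$, strictly except at $R$. The kernel $g$ is the natural comparison because the ball of radius $R$ has constant $g$-potential in its interior. Moving a core inside that ball then costs nothing, which explains why the threshold is reached at diameter $2R$.

\paragraph{The higher-dimensional Schwarz threshold.}
For arbitrary nonnegative functions and $N\ge2$, Theorem~\ref{thm:single} and Proposition~\ref{prop:core} place the sharp Schwarz bound in $[\Rmon,2\Rmon]$, as in \cite{H}. We do not determine its value: Step~2 of Lemma~\ref{lem:moment} relies on the order of the line. We have also not reproved the supplementary results of \cite{H}, such as those on linear deformations of radial profiles and on more general integrands.

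\end{document}
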